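\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fano}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}{\beta^{\mathrm{ring}}}
\newcommand{\one}{\mathbf{1}}
\title{Linear Rank Inequalities, Linear Index Coding and Ring-Representable Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Linear network codes and linear index codes correspond to representable discrete polymatroids, so converse bounds for them are linear rank inequalities. In this paper, we determine all such bounds when the coefficients of a representation are allowed to come from a \textit{rank ring}, that is, an algebra with a Sylvester rank function. We associate a rank inequality with the pivots of any matrix with labelled columns, and show that a polymatroid is representable over a rank ring if and only if it satisfies these inequalities.

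Next, we prove a min-max theorem for an arbitrary index coding problem: the optimal linear rate over rank rings equals the best bound given by one tensor product argument. In characteristic two, the theorem takes a purely combinatorial form. Multiply the problem $s$ times by a fixed seven-message problem obtained from the Fano plane, take the size of a largest acyclic set of receivers, and divide by $3^s$. This number converges to the optimal linear rate over rank rings. It follows that the same multiplication turns all these converses for linear codes into converses for non-linear codes. For linear codes of finite block length over a field, our formulas are lower bounds, and we do not claim that they are always tight.
\end{abstract}

\section{Background and Related Work}
Muralidharan and Rajan \cite{MuRa}, extending \cite{DoFrZe,RoSpGe}, showed that a network or an index coding problem has a linear solution exactly when a suitable representable discrete polymatroid exists. To rule out a solution using this result, one has to prove that no such polymatroid exists. The standard tools are linear rank inequalities.

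The first of these beyond the polymatroid axioms is due to Ingleton \cite{Ing}. Many more were found using common informations \cite{DoFrZe_R}, and some depend on the characteristic \cite{BlKlLu_L}. No finite list suffices \cite{NonPoly}, and it is undecidable whether a given inequality holds for all subspace arrangements over a field \cite{Chen}. One can still ask whether all the inequalities arise from one construction, and whether some converse technique is complete.

In index coding, the oldest converse is the size of a largest acyclic set of receivers \cite{BaBiJaKo}. It fails to be tight already for the five-cycle, and the polymatroid bound of \cite{BlKlLu_B} improves on it. A different technique, specific to linear codes, multiplies a hypothetical code by an auxiliary matrix of low rank. This idea appears in the work of Haemers \cite{Ha}, Razborov \cite{Ra}, and Lubetzky and Stav \cite{LuSt}. We show that this technique is complete for representations over rank rings, and that in characteristic two it reduces to the acyclic set bound.

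Rank rings \cite{Ma,Sc} include fields, matrix algebras, division algebras and finite von Neumann algebras. They retain the elementary rules of matrix rank, but not the finiteness of the block length.

The paper is organized as follows. Sections II and III contain the preliminaries on polymatroids and on index coding. Section IV deals with rank inequalities, and Section V with the two min-max theorems. Section VI discusses their scope.

The main contributions are the following.
\begin{itemize}
\item We introduce \textit{pivot inequalities}, and show that they characterize the polymatroids representable over rank rings (Theorem \ref{thm1}).
\item For every index coding problem and every field, we give an exact dual formula for the optimal linear rate over rank rings (Theorem \ref{thm2}).
\item In characteristic two, we show that this rate is the limit of normalized acyclic set bounds of products with one fixed problem (Theorem \ref{thm3}). This is the main result. Corollary \ref{cor1} gives its consequence for non-linear codes.
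\end{itemize}

The closest earlier results differ from ours as follows.
\begin{itemize}
\item B\'erczi et al.\ \cite{Be} derive rank inequalities from tensor products of matroids, and characterize the connected matroids representable over a division ring by iterated tensor products with $U_{2,3}$. Their criterion asks for a submodular function on each product. Theorem \ref{thm3} involves only acyclic sets, and it determines a rate. Obtaining a submodular function from acyclic sets (Proposition \ref{prop1}) is the main step of its proof.
\item Bohman and Holzman \cite{BoHo} showed that independent sets in powers detect the obstruction given by an odd cycle. Proposition \ref{prop1} does this for every polymatroid obstruction, using acyclic sets and an auxiliary factor.
\item Lemmas \ref{lem1} and \ref{lem2} adapt standard ideas: rank functions as states on an ordered monoid \cite{GoHa,HuLi}, degeneration \cite{St,Ri}, and the removal of the degeneration parameter \cite{Bi}. We claim no novelty for them, and prove them for completeness.
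\end{itemize}

\textbf{\textit{Notations:}} We write $\lceil r\rfloor$ for $\{1,\dots,r\}$, and $\F$ for an arbitrary field. For a set function $\rho$, we put $\rho(A|B)=\rho(A\cup B)-\rho(B)$. The matrix $[U_i]_{i\in A}$ is obtained by placing the matrices $U_i$ side by side, and $P^{\oplus a}$ is block diagonal with $a$ copies of $P$. Matrices with no rows or no columns are allowed. A \textit{product tensor} is a non-zero tensor of the form $u_1\otimes\dots\otimes u_s$.

\section{Polymatroids and Rank Rings}
\subsection{Ring-Representable Polymatroids}
A \textit{polymatroid} is a monotone submodular real function $\rho$ on the subsets of a finite set, with $\rho(\emptyset)=0$. Discrete polymatroids correspond to the integer-valued ones. The closure of a set $A$ is $\cl(A)=\{y:\rho(y|A)=0\}$. If $B\subseteq\cl(A)$, then $\rho(y|B)\ge\rho(y|A)$ for every $y$.

\begin{definition}[\cite{Ma,Sc}]
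A \textit{rank ring} over $\F$ is a unital $\F$-algebra together with a non-negative function $\rk$ on its matrices, such that
\begin{itemize}
\item[(K1)] $\rk(0)=0$ and $\rk(1)=1$;
\item[(K2)] $\rk(AB)\le\min\{\rk A,\rk B\}$;
\item[(K3)] $\rk(A\oplus B)=\rk A+\rk B$;
\item[(K4)] $\rk\left[\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right]\ge\rk A+\rk B$.
\end{itemize}
\end{definition}

\begin{definition}
A function $\rho$ on the subsets of $\lceil r\rfloor$ is \textit{ring-representable} over $\F$ if there are a constant $c>0$ and matrices $U_1,\dots,U_r$ over a rank ring, all with the same number of rows, such that $\rho(A)=c\,\rk[U_i]_{i\in A}$ for all $A$.
\end{definition}

Such a function is monotone by (K2), and submodular by Example \ref{ex1} below. When the rank ring is $\F$ and $c=1$, we recover the representable discrete polymatroids of \cite{MuRa}.

\subsection{Pencils}
A \textit{pencil} is a matrix whose entries are linear forms over $\F$ in variables $z_1,\dots,z_d$. A \textit{restriction} of a pencil $P$ is a pencil $GPH$, where $G$ and $H$ are matrices over $\F$. Let $D=z_1\oplus\dots\oplus z_d$. Every pencil is a restriction of some $D^{\oplus c}$.

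We write $P\succeq Q$ if there are matrices $G,H$ over $\F[t,t^{-1}]$ such that $GPH-Q$ involves only positive powers of $t$. This relation is compatible with direct sums. It is transitive, as one sees by replacing $t$ with a high power of $t$ in the first of two such relations. Scaling rows and columns by powers of $t$ shows that
\begin{equation}\label{eq1}
\begin{bmatrix}P&C\\0&Q\end{bmatrix}\succeq P\oplus Q.
\end{equation}

A \textit{state} is a real function $\Phi$ on pencils which is additive on direct sums, is monotone for $\succeq$, and has $\Phi(D)=1$. The rank over $\F(z_1,\dots,z_d)$, divided by $d$, is an example. States are non-negative, and they form a compact convex set under pointwise convergence.

The next two lemmas are proved in Appendix A.

\begin{lemma}\label{lem1}
For every state $\Phi$, there is a rank ring containing elements $z_1,\dots,z_d$ such that $\rk P=\Phi(P)/2$ for every pencil $P$.
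\end{lemma}

\begin{lemma}\label{lem2}
Suppose that $\Phi(P)\ge\Phi(Q)$ for every state, and let $\epsilon>0$. There are integers $a\ge1$ and $0\le k\le\epsilon a$ such that some restriction of $P^{\oplus a}\oplus D^{\oplus k}$ is block lower triangular, with $a$ diagonal blocks all equal to $Q$.
\end{lemma}

\section{Index Coding - Preliminaries}
An index coding problem $\I$ has a finite set $X$ of messages and a finite non-empty set of receivers. A receiver $R$ demands a message $x_R$ and knows a set $H_R\subseteq X\setminus\{x_R\}$. Its \textit{interference set} is $T_R=X\setminus(H_R\cup\{x_R\})$.

A linear code over $\F$ of length $c$ and dimension $n$ consists of $c\times n$ encoding matrices $U_y$, $y\in X$, and decoding matrices $V_R$. They satisfy $V_RU_{x_R}=I_n$, and $V_RU_y=0$ for $y\in T_R$. Let $\beta_{\F}(\I)$ be the infimum of $c/n$ over such codes. Let $\beta(\I)$ be the corresponding infimum over all codes, linear or not.

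\begin{definition}
The \textit{linear rate over rank rings} $\br_{\F}(\I)$ is the infimum of $\rho(X)$ over the functions $\rho$ which are ring-representable over $\F$ and satisfy
\begin{equation}\label{eq2}
\rho(x_R|T_R)\ge1\quad\text{for every receiver }R.
\end{equation}
\end{definition}

A linear code gives such a function, namely $\rho(A)=\frac1n\operatorname{rank}[U_y]_{y\in A}$. Hence $\br_{\F}\le\beta_{\F}$. Minimizing over all polymatroids which satisfy \eqref{eq2} gives the polymatroid bound, which is therefore at most $\br_{\F}$.

A sequence of receivers $R_1,\dots,R_m$ is \textit{acyclic} if $x_{R_j}\in T_{R_i}$ for all $j<i$. Let $\alpha(\I)$ be the greatest length of an acyclic sequence. It is well known that $\alpha(\I)\le\beta(\I)$ \cite{BaBiJaKo,BlKlLu_B}.

The \textit{product} $\I\boxtimes\I'$ has message set $X\times X'$ and a receiver for each pair $(R,R')$. This receiver demands $(x_R,x_{R'})$ and has interference set
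$$\{(y,y'):y\in T_R\text{ or }y'\in T_{R'}\}.$$
The Kronecker product of linear codes for $\I$ and $\I'$ is a linear code for $\I\boxtimes\I'$. We write $\I^s$ for the $s$-fold product.

\begin{definition}
The messages of the \textit{Fano problem} $\Fano$ are the seven non-zero vectors of $\F_2^3$. For each pair $u,v\in\F_2^3$ with $v\cdot u=1$, it has a receiver with demand $u$ and interference set $\{u'\ne0:v\cdot u'=0\}$.
\end{definition}

The Fano problem has a scalar linear code of length three, given by $U_u=u$.

\section{Linear Rank Inequalities and Ring-Representable Polymatroids}
Let $A$ be a matrix over $\F$ in which each column $\sigma$ carries a label $S_\sigma\subseteq\lceil r\rfloor$. Let $A^{(i)}$ be the submatrix formed by the columns whose label contains $i$. For each row $\tau$, let $T_\tau$ be the set of those $i$ for which row $\tau$ of $A^{(i)}$ is not in the span of the rows above it.

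\begin{definition}
The \textit{pivot inequality} of $A$ is
\begin{equation}\label{eq3}
\sum_\sigma\rho(S_\sigma)\ge\sum_\tau\rho(T_\tau).
\end{equation}
\end{definition}

\begin{example}\label{ex1}
Let $A=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, with labels $S$ and $S'$. Then $T_1=S\cup S'$ and $T_2=S\cap S'$. Hence \eqref{eq3} is submodularity.
\end{example}

\begin{example}
Label the columns of
$$\begin{bmatrix}1&1&0&1&0\\1&0&1&0&1\\1&1&0&0&1\\0&1&0&0&0\\0&0&0&1&0\end{bmatrix}$$
by $\{1,2\},\{1,3\},\{1,4\},\{2,3\},\{2,4\}$. Over any field, the sets $T_\tau$ are $\{1,2,3\},\{1,2,4\},\{3,4\},\{1\},\{2\}$. Hence \eqref{eq3} is the Ingleton inequality.
\end{example}

\begin{theorem}\label{thm1}
Every ring-representable function over $\F$ satisfies all the pivot inequalities over $\F$. Conversely, every polymatroid which satisfies them is ring-representable over $\F$.
\end{theorem}

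\begin{proof}
Let $b_\tau$ denote row $\tau$ of $A$. We have $i\in T_\tau$ exactly when there is a vector $a_{\tau,i}$, supported on $\{\sigma:i\in S_\sigma\}$, such that
\begin{equation}\label{eq4}
b_\tau\cdot a_{\tau,i}=1,\qquad b_{\tau'}\cdot a_{\tau,i}=0\quad(\tau'<\tau).
\end{equation}
Suppose that $U_1,\dots,U_r$ represent $\rho$. Let $K$ be the matrix with column blocks $a_{\tau,i}\otimes U_i$, for $i\in T_\tau$. It is a right multiple of $\bigoplus_\sigma[U_i]_{i\in S_\sigma}$. By \eqref{eq4}, the matrix $(A\otimes I)K$ is block triangular with diagonal blocks $[U_i]_{i\in T_\tau}$. Now (K2)--(K4) give \eqref{eq3}.

For the converse, use the variables $z_1,\dots,z_r$, and let $z_S$ be the row pencil $[z_i]_{i\in S}$. For a state $\Phi$, put $\rho_\Phi(S)=\Phi(z_S)$. These functions are ring-representable by Lemma \ref{lem1}. They form a compact convex set which avoids zero, so they generate a closed convex cone.

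Suppose that a polymatroid $\rho$ satisfies all the pivot inequalities but lies outside this cone. Then there are coefficients $c_S$ with
$$\sum_Sc_S\rho_\Phi(S)\ge0\ \text{ for all }\Phi,\qquad\sum_Sc_S\rho(S)<0.$$
By increasing the coefficients slightly and scaling, we may take them to be integers. Put
$$P=\bigoplus_{c_S>0}z_S^{\oplus c_S},\qquad Q=\bigoplus_{c_S<0}z_S^{\oplus|c_S|}.$$
For $\epsilon>0$, Lemma \ref{lem2} gives a block lower triangular restriction $G(P^{\oplus a}\oplus D^{\oplus k})H$. Write $P^{\oplus a}\oplus D^{\oplus k}=\bigoplus_\sigma z_{S_\sigma}$ and $Q^{\oplus a}=\bigoplus_\tau z_{T'_\tau}$.

Take $A=G$, with labels $S_\sigma$. For $i\in T'_\tau$, let the $\sigma^{\text{th}}$ entry of $a_{\tau,i}$ be the entry of $H$ in row $(\sigma,i)$ and column $(\tau,i)$, and let it be zero if $i\notin S_\sigma$. The coefficient of $z_i$ in row $\tau'$ and column $(\tau,i)$ of the restriction is $b_{\tau'}\cdot a_{\tau,i}$. Thus \eqref{eq4} holds, and $T'_\tau\subseteq T_\tau$. From \eqref{eq3} and monotonicity,
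$$\sum_Sc_S\rho(S)+\epsilon\sum_i\rho(\{i\})\ge0.$$
This is a contradiction for small $\epsilon$.
\end{proof}

The proof also shows that every linear inequality valid for ring-representable polymatroids is, up to monotonicity and scaling, a limit of single pivot inequalities.

\section{Linear Index Coding and Acyclic Sets}
\subsection{A Min-Max Theorem over an Arbitrary Field}
\begin{definition}
A \textit{chain} for $\I$ in $\F^N$ is a sequence of items $(R_i,u_i,v_i)$, $i\in\lceil m\rfloor$, where $R_i$ is a receiver and $u_i,v_i\in\F^N$. We require that $v_i\cdot u_i=1$ and that, for all $j<i$,
$$x_{R_j}\in T_{R_i}\quad\text{or}\quad v_i\cdot u_j=0.$$
\end{definition}

For $N=1$, a chain is an acyclic sequence.

\begin{example}
In the five-cycle problem, receiver $i$ demands $x_i$ and knows $x_{i\pm1}$, with indices modulo five. Here $\alpha=2$. Take the receivers in the order $1,2,5,3,4$, with
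\begin{align*}
u&=(1,1),\,(1,0),\,(0,1),\,(0,1),\,(1,0),\\
v&=(0,1),\,(1,-1),\,(-1,1),\,(0,1),\,(1,0).
\end{align*}
This is a chain with $m/N=5/2$, which is the optimal rate \cite{BlKlLu_B}.
\end{example}

\begin{theorem}\label{thm2}
For every index coding problem $\I$ and every field $\F$,
$$\br_{\F}(\I)=\sup\frac mN,$$
where the supremum is over all chains, $m$ is the length of the chain, and $\F^N$ is the space containing it.
\end{theorem}

\begin{proof}
Let $\rho=c\,\rk$ be represented by matrices $U_y$ with $k$ rows, and suppose that it satisfies \eqref{eq2}. Given a chain, put $K_i=u_i\otimes U_{x_{R_i}}$. For a finite collection of matrices with $Nk$ rows, let $g$ be $c$ times the rank of their concatenation. This function is submodular by Example \ref{ex1} and Theorem \ref{thm1}. Each $K_i$ is a right multiple of $I_N\otimes[U_y]_{y\in X}$, so $g(K_1,\dots,K_m)\le N\rho(X)$.

Fix $i$. Let $Y$ consist of the matrices $u\otimes I_k$, with $u$ in a basis of $v_i^\perp$, and the matrices $I_N\otimes U_y$, with $y\in T_{R_i}$. For $j<i$, the matrix $K_j$ is a right multiple of the concatenation of $Y$. Therefore
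$$g(K_i|K_1,\dots,K_{i-1})\ge g(K_i|Y)=\rho(x_{R_i}|T_{R_i})\ge1.$$
For the equality, complete the basis of $v_i^\perp$ by $u_i$. In this basis, $Y$ is equivalent to $I_{(N-1)k}\oplus[U_y]_{y\in T_{R_i}}$, and adjoining $K_i$ adds $U_{x_{R_i}}$ to the second block. Summing over $i$ gives $m\le N\rho(X)$.

For the other direction, write $b=\br_{\F}(\I)$. Let $M$ be the pencil with a row for each receiver and a column for each message. Its $(R,y)$ entry is zero if $y\in T_R$, and is a separate variable $z_{R,y}$ otherwise. Let $d$ be the number of variables, and put $z_R=z_{R,x_R}$.

For a state $\Phi$, let $\rho(A)$ be the value of $\Phi$ on the columns of $M$ indexed by $A$. This function is ring-representable by Lemma \ref{lem1}. Row $R$ vanishes on $T_R$, so \eqref{eq1} gives $\rho(x_R|T_R)\ge\Phi(z_R)$. Hence
$$\Phi(M)\ge b\min_R\Phi(z_R).$$
By the minimax theorem, there is one probability vector $(q_R)$ such that $\Phi(M)\ge b\sum_Rq_R\Phi(z_R)$ for all states.

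Let $\epsilon>0$. Choose integers $n\ge1$ and $n_R\ge0$ with $n_R/n\le bq_R$ and $\sum_Rn_R/n\ge b-\epsilon$. Apply Lemma \ref{lem2} to $P=M^{\oplus n}$ and $Q=\bigoplus_Rz_R^{\oplus n_R}$. Since $D$ is a restriction of $M^{\oplus d}$, we obtain a triangular restriction $GM^{\oplus N}H$ of order $m$, where
$$m=a\sum_Rn_R,\qquad N\le a(n+\epsilon d).$$
Its diagonal entries have the form $z_{R_1},\dots,z_{R_m}$. By reversing the order, we may take it to be upper triangular.

Split row $i$ of $G$ into vectors $v_{i,R}\in\F^N$, and column $j$ of $H$ into vectors $u_{j,y}\in\F^N$. For $y\notin T_R$, the coefficient of $z_{R,y}$ in entry $(i,j)$ is $v_{i,R}\cdot u_{j,y}$. It follows that the items $(R_i,u_{i,x_{R_i}},v_{i,R_i})$ form a chain. Finally, $m/N\ge(b-\epsilon)/(1+\epsilon d)$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Products with the Fano Problem}
A chain in a tensor product of spaces is a \textit{product chain} if all its vectors $u_i,v_i$ are product tensors. Two product tensors are orthogonal exactly when they are orthogonal in some factor. Hence the acyclic sequences of $\I\boxtimes\Fano^s$ are precisely the product chains for $\I$ in $(\F_2^3)^{\otimes s}$. The next theorem says that these special chains suffice.

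\begin{theorem}\label{thm3}
For every index coding problem $\I$,
$$\br_{\F_2}(\I)=\lim_{s\to\infty}\frac{\alpha(\I\boxtimes\Fano^s)}{3^s},$$
and the sequence on the right is non-decreasing.
\end{theorem}

Tensoring each item with the three standard basis vectors shows that the sequence is non-decreasing. Let $\lambda$ be its limit. By Theorem \ref{thm2}, we have $\lambda\le\br_{\F_2}(\I)$, and it remains to prove that $m\le\lambda N$ for every chain over $\F_2$.

The proof has three steps. We first add a message which accounts for a whole coordinate at cost $\lambda$. We then convert the absence of long product chains into a polymatroid. Finally, we simulate the given chain inside this polymatroid.

Let $\I^*$ be obtained from $\I$ by adding a message $*$ which is known to all the old receivers, and a receiver $*$ which demands it and has an empty interference set. Give the new receiver weight $\lambda$, and all the others weight one. The weight of a chain is the sum of the weights of the receivers in its items.

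\begin{lemma}\label{lem3}
Let $E$ be a tensor product of copies of $\F_2^2$ and $\F_2^3$. Every product chain for $\I^*$ in $E$ has weight at most $\lambda\dim E$.
\end{lemma}

\begin{proof}
Embed each factor $\F_2^2$ in $\F_2^3$ by appending a zero. For every standard basis tensor $e$ outside $E$, append the item $(*,e,e)$ to the chain. This reduces the claim to the case $E=(\F_2^3)^{\otimes s}$.

Take a product chain $(R_j,u_j,v_j)$ for $\I$ in $E'=(\F_2^3)^{\otimes s'}$, of length $L$. Replace each item $(*,u,v)$ of the given chain by the $L$ items $(R_j,u\otimes u_j,v\otimes v_j)$. Replace each other item $(R,u,v)$ by the $3^{s'}$ items $(R,u\otimes e,v\otimes e)$, where $e$ runs over the standard basis of $E'$.

In the given chain, any pair of items involving $*$ satisfies the orthogonality alternative. So the result is a product chain for $\I$, and its length is at most $\lambda3^{s+s'}$. Divide by $3^{s'}$, and let $L/3^{s'}$ tend to $\lambda$.
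\end{proof}

\begin{proposition}\label{prop1}
Let $\J$ be an index coding problem with positive weights $w_R$ on its receivers. Suppose that $\J$ has an acyclic sequence of weight $\Lambda$, and that for every $s$, each product chain for $\J$ in $(\F_2^2)^{\otimes s}$ has weight at most $2^s\Lambda$. Then there is a polymatroid $f$ on the messages of $\J$, with all values at most $\Lambda$, such that $f(x_R|T_R)\ge w_R$ for every receiver $R$.
\end{proposition}

\begin{proof}
See Appendix B.
\end{proof}

We call the elements of $\{0,1,2\}^s$ \textit{positions}. A \textit{line} is a set of three positions which agree outside one coordinate. A \textit{cell} is a non-empty subset of a line. Given a map $\nu$ from positions to $\F_2^N$, a cell $p$ is a \textit{check} if $\sum_{\omega\in p}\nu(\omega)=0$. A set of positions \textit{generates} if all positions can be reached from it by the following rule: when all but one of the positions of a check have been reached, the remaining one is reached.

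\begin{lemma}\label{lem4}
For every $N$, there are an integer $s$, a surjective map $\nu:\{0,1,2\}^s\to\F_2^N$, and a generating set of $N$ positions.
\end{lemma}

\begin{proof}
Start with any $s$ such that $3^s>N$. Assign the standard basis vectors to $N$ positions, called inputs, and assign zero to the others. The inputs generate, since every other position is a check by itself.

Pass from $s$ to $2s+1$ by setting
\begin{gather*}
\nu'(\omega,\omega',0)=\nu(\omega),\qquad\nu'(\omega,\omega',1)=\nu(\omega'),\\
\nu'(\omega,\omega',2)=\nu(\omega)+\nu(\omega').
\end{gather*}
The new inputs are $(\iota,\iota,0)$, where $\iota$ runs over the old inputs. Checks of size two reach all the positions $(\iota,\omega',0)$, $(\iota,\iota,1)$ and $(\omega,\iota,1)$. The old checks, used in each slice, then reach all positions ending in $0$ or $1$. The lines in the last coordinate reach the rest.

The image of $\nu'$ consists of all sums of two elements of the image of $\nu$. After $\lceil\log_2N\rceil$ steps, the map is surjective.
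\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(R_i,u_i,v_i)$, $i\in\lceil m\rfloor$, be a chain for $\I$ in $\F_2^N$. Take $s$ and $\nu$ from Lemma \ref{lem4}. Put $\J=\I^*\boxtimes\Fano^s$, with the weights inherited from $\I^*$, and put $\Lambda=\lambda3^s$.

Index the standard basis $e_\omega$ of $(\F_2^3)^{\otimes s}$ by positions. The receivers $(*,e_\omega,e_\omega)$ form an acyclic sequence of weight $\Lambda$. By Lemma \ref{lem3}, Proposition \ref{prop1} applies to $\J$. Let $f$ be the polymatroid which it provides.

Consider an acyclic sequence in $\J$ of weight $w$, whose set of demands is $C$. If a set $S$ lies in the interference sets of all its receivers, then the chain rule gives
\begin{equation}\label{eq5}
f(C|S)\ge w,\qquad\text{and so}\qquad f(S)\le\Lambda-w.
\end{equation}

For a cell $p$, the vector $e_p=\sum_{\omega\in p}e_\omega$ is a product tensor. Write $[p]$ for the message $(*,e_p)$, write $[\omega]$ for $[\{\omega\}]$, and write $[y,\omega]$ for $(y,e_\omega)$. We need two facts.

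\textit{Fact 1: $f([\omega])=\lambda$, and $[y,\omega]\in\cl([\omega])$ for every $y$.} Applying \eqref{eq5} to the receiver $(*,e_\omega,e_\omega)$ gives $f([\omega])\ge\lambda$. Applying it to the other $3^s-1$ receivers of this form gives $f([\omega],[y,\omega])\le\lambda$.

\textit{Fact 2: if $p,q$ are distinct cells in one line, then $[p\triangle q]\in\cl([p],[q])$.} Complete $e_p,e_q$ to a basis of the three-dimensional space of the line, and add the vectors $e_\omega$ off the line. This basis and its dual basis consist of product tensors. They give $3^s$ receivers of weight $\lambda$, which are acyclic in any order. By \eqref{eq5}, two of them give $f([p],[q])\ge2\lambda$, and the others give $f([p],[q],[p\triangle q])\le2\lambda$.

Let $Y$ be the set of messages $[p]$ for which $p$ is a check. Choose positions $\omega_i$ with $\nu(\omega_i)=u_i$, and put $d_i=[x_{R_i},\omega_i]$. By Fact 2, every $[\omega]$ lies in the closure of $Y$ together with the $N$ messages $[\iota]$ at the generating positions. By Fact 1, so does every $d_i$. Hence
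\begin{equation}\label{eq6}
f(d_1,\dots,d_m|Y)\le\lambda N.
\end{equation}

Fix $i$. Let $\Omega=\{\omega:v_i\cdot\nu(\omega)=1\}$, which contains $\omega_i$, and define
\begin{align*}
Z&=\{[\omega]:\omega\notin\Omega\},\\
B&=\{[p]:p\subseteq\Omega\text{ is a cell of size two}\}\\
&\qquad\cup\{[y,\omega]:y\in T_{R_i},\ \omega\in\Omega\}.
\end{align*}
A check meets $\Omega$ in zero or two positions. So Fact 2 gives $Y\subseteq\cl(B\cup Z)$.

Let $j<i$. If $v_i\cdot u_j=0$, then $\omega_j\notin\Omega$, and $d_j\in\cl(Z)$ by Fact 1. Otherwise $\omega_j\in\Omega$ and $x_{R_j}\in T_{R_i}$, so $d_j\in B$. Therefore
\begin{equation}\label{eq7}
f(d_i|Y,d_1,\dots,d_{i-1})\ge f(d_i|B\cup Z).
\end{equation}

The tensors of all the messages in $B\cup\{d_i\}$ are supported in $\Omega$. Apply \eqref{eq5} to the receivers $(*,e_\omega,e_\omega)$ with $\omega\notin\Omega$. Together with Fact 1, this gives
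$$f(Z|B)=f(Z|B\cup\{d_i\})=\lambda|Z|.$$
Thus the right side of \eqref{eq7} equals $f(d_i|B)$.

The all-ones vector $\one$ is a product tensor. In characteristic two, it is orthogonal to $e_p$ whenever $|p|=2$. Hence $B$ lies in the interference set of the receiver $(R_i,e_{\omega_i},\one)$, and $f(d_i|B)\ge1$.

Summing \eqref{eq7} over $i$ and using \eqref{eq6}, we get $m\le\lambda N$. Theorem \ref{thm2} now gives $\br_{\F_2}(\I)\le\lambda$.
\end{proof}

\begin{corollary}\label{cor1}
For every index coding problem $\I$,
\begin{align*}
\br_{\F_2}(\I)&\le\liminf_{s\to\infty}\frac{\beta(\I\boxtimes\Fano^s)}{3^s}\\
&\le\limsup_{s\to\infty}\frac{\beta(\I\boxtimes\Fano^s)}{3^s}\le\beta_{\F_2}(\I).
\end{align*}
\end{corollary}

\begin{proof}
The first inequality follows from Theorem \ref{thm3} and $\alpha\le\beta$. The last follows by taking Kronecker products of linear codes.
\end{proof}

Thus, whenever some valid rank-ring inequality shows a binary linear code for $\I$ to be optimal among binary linear codes, its products with the Fano code are asymptotically optimal among all codes. This holds even if $\I$ itself has far better codes of another kind, as do the problems in \cite{LuSt}.

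\section{Discussion}
In this paper, the converse side of the correspondence between linear codes and representable polymatroids was determined for rank rings. All the rank inequalities come from pivots, and all the index coding converses come from chains. In characteristic two, acyclic sets in products with the Fano problem are enough. Theorem \ref{thm1} does not refer to index coding, so the pivot inequalities can also be imposed on the discrete polymatroidal networks of \cite{MuRa}.

The equalities concern rank rings. For ordinary linear codes, they give the lower bound $\br_{\F}\le\beta_{\F}$. Whether this bound is attained for a given problem depends on approximating a rank function by ranks of finite matrices, which is a question of linear soficity \cite{ArPa}, and we have not addressed it. Over a finite field, chains and linear codes can both be enumerated. So $\beta_{\F}$ can be computed to any accuracy for every problem in which the bound is attained.

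We have also given no rate of convergence in Theorem \ref{thm3}. Its proof uses characteristic two when it replaces $v_i$ by the set $\Omega$. It would be interesting to prove the analogous statement with the projective plane over $\F_p$ for odd $p$.

\appendices
\section{Proofs of Lemmas \ref{lem1} and \ref{lem2}}
\begin{proof}[Proof of Lemma \ref{lem1}]
A pencil with one row or one column is a restriction of $D$. Hence adjoining a row or a column to a pencil increases $\Phi$ by at most one.

Take the algebra $\F[z_1,\dots,z_d]/(z_1,\dots,z_d)^2$. A matrix over it has the form $A=A_0+A_1$, where $A_0$ is a matrix over $\F$ and $A_1$ is a pencil. Let $\bar A$ be the pencil induced by $A_1$ from the kernel of $A_0$ to its cokernel, and define
$$\rk A=\operatorname{rank}A_0+\tfrac12\Phi(\bar A).$$
This takes the required value on pencils, and it satisfies (K1) and (K3). Multiplication by invertible matrices changes $\bar A$ only by a change of bases, so it preserves $\rk$. By elimination, $A$ is equivalent to $I_k\oplus\bar A$, where $k=\operatorname{rank}A_0$.

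Suppose that a column of $A$ is deleted. If the rank of $A_0$ is unchanged, then $\bar A$ is replaced by a restriction. Otherwise, that rank drops by one and $\bar A$ gains a row. In both cases $\rk$ does not increase. Now $AB$ is a submatrix of $[A\ \ AB]$, which is equivalent to $[A\ \ 0]$. Hence $\rk(AB)\le\rk A$. The same argument with rows completes (K2).

For (K4), split off the identity blocks of $A$ and $B$, and use them to clear the corresponding rows and columns of $C$. This reduces the claim to the case where $A$ and $B$ are pencils. Let $K$ be the block matrix in (K4), and let $j=\operatorname{rank}K_0$. After a change of bases, $\bar K$ is obtained from $K_1$ by deleting $j$ rows and $j$ columns. By \eqref{eq1},
$$\Phi(\bar K)\ge\Phi(K_1)-2j\ge\Phi(A)+\Phi(B)-2j,$$
which gives (K4).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Consider the real vector space with a basis element $[P']$ for each pencil $P'$. Let $\mathcal C$ be the convex cone generated by the elements $[P']-[Q']$ with $P'\succeq Q'$, and the elements $\pm([P'\oplus Q']-[P']-[Q'])$. The functional
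$$p(v)=\inf\{\kappa:\kappa[D]-v\in\mathcal C\}$$
is sublinear. It is finite, with $p(\pm[D])=\pm1$, because every pencil is a restriction of some $D^{\oplus c}$ and a state exists. Every linear functional bounded above by $p$ is a state. The Hahn--Banach theorem and the hypothesis therefore give $p([Q]-[P])\le0$.

Fix a rational $\delta$ with $0<\delta\le\epsilon/3$. Then $[P]-[Q]+\delta[D]\in\mathcal C$. Express this element with rational coefficients, clear the denominators, and take direct sums. We obtain an integer $n\ge1$ and a pencil $Z$ with
$$P^{\oplus n}\oplus D^{\oplus\delta n}\oplus Z\succeq Q^{\oplus n}\oplus Z.$$
This relation can be iterated with the same $Z$, and $Z$ is a restriction of a fixed $D^{\oplus c}$. So there are integers $a'\ge1$ and $k'\le2\delta a'$ with $P'\succeq Q'$, where
$$P'=P^{\oplus a'}\oplus D^{\oplus k'},\qquad Q'=Q^{\oplus a'}.$$

Let $G=\sum_{i=-\ell}^{\ell}G_it^i$ and $H=\sum_jH_jt^j$ witness this relation. Write $GP'H=\sum_{i\ge0}K_it^i$, where $K_0=Q'$, and put $K_i=0$ for $i<0$. For an integer $L$, form the block matrices $(G_{u-w})$ and $(H_{w-v})$, with $u,v\in\lceil L\rfloor$ and $1-\ell\le w\le L+\ell$. They restrict $P'^{\oplus(L+2\ell)}$ to the matrix with blocks $K_{u-v}$. This is block lower triangular, with $L$ diagonal blocks equal to $Q'$.

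The $2\ell$ additional copies of $P'$ form a restriction of a fixed number of copies of $D$. For large $L$, the lemma follows with $a=a'L$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}
Let $X$ be the message set of $\J$, and let $\mathcal G$ be an acyclic sequence of weight $\Lambda$. A \textit{frame} of $(\F_2^2)^{\otimes s}$ is a basis $(u_\varphi)$ of product tensors whose dual basis $(v_\varphi)$ also consists of product tensors.

A \textit{certificate} consists of a product chain, a frame of the same space, and labels $S_\varphi\subseteq X$ on some of the indices of the frame. The labelled indices are called \textit{ports}. For every port $\varphi$ and every item $(R,u,v)$, we require that
\begin{equation}\label{eq8}
x_R\in S_\varphi\quad\text{or}\quad v_\varphi\cdot u=0.
\end{equation}
The \textit{type} of the certificate is the vector $\mu=\sum_\varphi\delta_{S_\varphi}$, where $\delta_S$ is the unit vector indexed by $S\subseteq X$. Its number of ports is denoted by $|\mu|$. Its \textit{value} is the weight of the chain minus $\Lambda$ times the number of unlabelled indices.

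By hypothesis, the value is at most $\Lambda|\mu|$. The empty chain with $s=0$ gives a certificate of type $\delta_S$ and value zero, for any $S$. The following operations produce new certificates.
\begin{itemize}
\item[(O1)] Enlarge the label of a port. The value is unchanged.
\item[(O2)] Remove a label. The value decreases by $\Lambda$.
\item[(O3)] At a port $\varphi$ labelled $T_R$, append the item $(R,u_\varphi,v_\varphi)$ to the chain, and add $x_R$ to the label. The value increases by $w_R$.
\end{itemize}
In (O3), the extended sequence is a chain by \eqref{eq8}. The other ports are unaffected, since $v_{\varphi'}\cdot u_\varphi=0$ for $\varphi'\ne\varphi$.

\begin{lemma}\label{lem5}
Consider two certificates with non-zero types $\mu,\mu'$ and values $\theta,\theta'$.
\begin{enumerate}
\item Suppose that the first has at least $n\ge1$ ports labelled $A\cup B$, and the second has at least $n$ ports labelled $A\cap B$. Then there is a certificate of value $n(\theta+\theta')$ and type
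$$n(\mu+\mu')+n^2(\delta_A+\delta_B-\delta_{A\cup B}-\delta_{A\cap B}).$$
\item There is a certificate of type $\mu+\mu'$ and value $\theta+\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the chains be $\mathcal C$ and $\mathcal C'$, in spaces $E$ and $E'$ of dimensions $N$ and $N'$. Use $\varphi$ and $\psi$ for the indices of their frames. For part 1, let $\Pi$ and $\Pi'$ be sets of $n$ ports with the stated labels.

Let $e_0,e_1,e_2$ be the non-zero vectors of $\F_2^2$, and let $c_j$ be the non-zero vector orthogonal to $e_j$. Thus $c_j\cdot e_k=1$ for $j\ne k$. We construct a chain in $E\otimes E'\otimes\F_2^2$, in two layers. To \textit{fill} $(\varphi,\psi)$ with $(e,c)$ means to list the items
$$(R,\ u_\varphi\otimes u_\psi\otimes e,\ v_\varphi\otimes v_\psi\otimes c),\qquad R\in\mathcal G.$$

\textit{First layer:} For each $\varphi\in\Pi$, list the items
$$(R,\ u_\varphi\otimes u\otimes e_2,\ v_\varphi\otimes v\otimes c_0),\qquad(R,u,v)\in\mathcal C'.$$
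For each $\varphi\notin\Pi$ and each $\psi$, fill $(\varphi,\psi)$ with $(e_2,c_0)$.

\textit{Second layer:} For each $\psi\in\Pi'$, list the items
$$(R,\ u\otimes u_\psi\otimes e_j,\ v\otimes v_\psi\otimes c_2),\qquad(R,u,v)\in\mathcal C,$$
where $j=0$ if $x_R\in A$, and $j=1$ otherwise. For each $\psi\notin\Pi'$ and each $\varphi$, fill $(\varphi,\psi)$ with $(e_0,c_2)$.

Different lists within a layer are orthogonal in one of the first two factors. The second layer may follow the first because $c_2\cdot e_2=0$. So we have a product chain.

The new frame has two indices over each pair $(\varphi,\psi)$, obtained by choosing a basis of the last factor.

Over $\Pi\times\Pi'$, choose the basis $e_0,e_1$, whose dual basis is $c_1,c_0$. Label these two indices $A$ and $B$, respectively. To check \eqref{eq8}, consider an item which is not orthogonal to such a port. If it is in the first layer, its demand is in $A\cap B$. If it is in the second layer, its demand is in $A\cup B$. In that case the choice of $j$ puts the demand in $A$ for the port with $c_1$, and in $B\setminus A$ for the port with $c_0$.

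Over every other pair, choose the basis $e_0,e_2$, whose dual basis is $c_2,c_0$.
\begin{itemize}
\item If $\psi\in\Pi'$ and $\varphi\notin\Pi$ is a port, give the index with $c_2$ the label $S_\varphi$. It is orthogonal to the first layer, and to all of the second layer except the copy of $\mathcal C$ at $\psi$. So \eqref{eq8} holds.
\item If $\varphi\in\Pi$ and $\psi\notin\Pi'$ is a port, give the index with $c_0$ the label $S_\psi$. The items of the second layer at $\psi$ have last factor $e_0$, so this index is orthogonal to the whole second layer. In the first layer, it is orthogonal to everything except the copy of $\mathcal C'$ at $\varphi$. So \eqref{eq8} holds.
\end{itemize}
Leave all the remaining indices unlabelled.

The type is as stated, and there are $n(|\mu|+|\mu'|)$ ports among the $2NN'$ indices. The chain consists of $n$ copies each of $\mathcal C$ and $\mathcal C'$, and $2NN'-nN-nN'$ copies of $\mathcal G$. Its value is therefore $n(\theta+\theta')$.

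For part 2, use the same construction with $\Pi=\{\varphi\}$ and $\Pi'=\{\psi\}$, for any two ports, and take $j=0$ throughout. Over $(\varphi,\psi)$, choose the basis $e_0,e_2$ as well. Label the index with $c_2$ by $S_\varphi$, and the index with $c_0$ by $S_\psi$. The verification is the same.
\end{proof}

For a positive integer vector $\mu$, let $\Gamma(\mu)$ be the supremum of the values of certificates of type $\mu$. By part 2 of Lemma \ref{lem5}, $\Gamma$ is superadditive, and $0\le\Gamma(\mu)\le\Lambda|\mu|$. Hence
$$\gamma(\mu)=\lim_{k\to\infty}\frac{\Gamma(k\mu)}k=\sup_k\frac{\Gamma(k\mu)}k$$
exists. It is homogeneous, superadditive and locally bounded on the positive rational vectors. So it extends to a non-decreasing concave function on the open positive orthant.

Let $(F(S))_{S\subseteq X}$ be a supergradient of $\gamma$ at $2\cdot\one$, where $\one$ is the all-ones vector. Its entries are non-negative. For each of the following pairs $(\Delta,\kappa)$, we claim that
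\begin{equation}\label{eq9}
\gamma(2\cdot\one+\Delta)\ge\gamma(2\cdot\one)+\kappa.
\end{equation}
\begin{itemize}
\item $\Delta=\delta_B-\delta_A$ with $A\subset B$, and $\kappa=0$.
\item $\Delta=-\delta_X$, and $\kappa=-\Lambda$.
\item $\Delta=\delta_{T_R\cup\{x_R\}}-\delta_{T_R}$, and $\kappa=w_R$.
\item $\Delta=\delta_A+\delta_B-\delta_{A\cup B}-\delta_{A\cap B}$, and $\kappa=0$.
\end{itemize}
For the first three pairs, apply (O1), (O2) or (O3) to $k$ ports of a certificate of type $2k\cdot\one$. For the last, apply part 1 of Lemma \ref{lem5}, with $n=k$, to two certificates of type $k\cdot\one$. This gives
$$\Gamma\big(k^2(2\cdot\one+\Delta)\big)\ge2k\,\Gamma(k\cdot\one).$$
In each case, \eqref{eq9} follows by letting $k\to\infty$.

Since $F$ is a supergradient, \eqref{eq9} implies that $\langle F,\Delta\rangle\ge\kappa$. The four cases say that $F$ is monotone, that $F(X)\le\Lambda$, that $F(x_R|T_R)\ge w_R$, and that $F$ is submodular. The function $f=F-F(\emptyset)$ is the required polymatroid. \hfill$\square$

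\begin{thebibliography}{99}
\bibitem{MuRa} V. T. Muralidharan and B. S. Rajan, ``Linear network coding, linear index coding and representable discrete polymatroids,'' arXiv:1306.1157.
\bibitem{DoFrZe} R. Dougherty, C. Freiling and K. Zeger, ``Networks, matroids, and non-Shannon information inequalities,'' \textit{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{RoSpGe} S. El Rouayheb, A. Sprintson and C. Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \textit{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Ing} A. W. Ingleton, ``Representation of matroids,'' in \textit{Combinatorial Mathematics and its Applications}, Academic Press, 1971.
\bibitem{DoFrZe_R} R. Dougherty, C. Freiling and K. Zeger, ``Linear rank inequalities on five or more variables,'' arXiv:0910.0284.
\bibitem{BlKlLu_L} A. Blasiak, R. Kleinberg and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \textit{Proc. FOCS}, 2011.
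\bibitem{NonPoly} ``Linear rank cones are not polyhedral,'' arXiv:2612.07556.
\bibitem{Chen} R. Chen, ``Undecidability of bag query containment and unconditional linear information inequalities,'' arXiv:2612.24918.
\bibitem{BaBiJaKo} Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, ``Index coding with side information,'' \textit{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{BlKlLu_B} A. Blasiak, R. Kleinberg and E. Lubetzky, ``Broadcasting with side information: Bounding and approximating the broadcast rate,'' \textit{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Ha} W. Haemers, ``On some problems of Lov\'asz concerning the Shannon capacity of a graph,'' \textit{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{Ra} A. A. Razborov, ``Applications of matrix methods to the theory of lower bounds in computational complexity,'' \textit{Combinatorica}, vol. 10, 1990.
\bibitem{LuSt} E. Lubetzky and U. Stav, ``Nonlinear index coding outperforming the linear optimum,'' \textit{IEEE Trans. Inf. Theory}, vol. 55, 2009.
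\bibitem{Ma} P. Malcolmson, ``Determining homomorphisms to skew fields,'' \textit{J. Algebra}, vol. 64, 1980.
\bibitem{Sc} A. H. Schofield, \textit{Representations of Rings over Skew Fields}. Cambridge University Press, 1985.
\bibitem{Be} K. B\'erczi, B. Geh\'er, A. Imolay, L. Lov\'asz, C. Padr\'o and T. Schwarcz, ``Interaction between skew-representability, tensor products, extension properties, and rank inequalities in matroids,'' preprint, 2025.
\bibitem{BoHo} T. Bohman and R. Holzman, ``A nontrivial lower bound on the Shannon capacities of the complements of odd cycles,'' \textit{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{GoHa} K. R. Goodearl and D. Handelman, ``Rank functions and $K_0$ of regular rings,'' \textit{J. Pure Appl. Algebra}, vol. 7, 1976.
\bibitem{HuLi} T. F. Hung and H. Li, ``Malcolmson semigroups,'' \textit{J. Algebra}, 2023.
\bibitem{St} V. Strassen, ``The asymptotic spectrum of tensors,'' \textit{J. Reine Angew. Math.}, vol. 384, 1988.
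\bibitem{Ri} C. Riedtmann, ``Degenerations for representations of quivers with relations,'' \textit{Ann. Sci. \'Ecole Norm. Sup.}, vol. 19, 1986.
\bibitem{Bi} D. Bini, ``Relations between exact and approximate bilinear algorithms. Applications,'' \textit{Calcolo}, vol. 17, 1980.
\bibitem{ArPa} G. Arzhantseva and L. P\u{a}unescu, ``Linear sofic groups and algebras,'' \textit{Trans. Amer. Math. Soc.}, vol. 369, 2017.
\end{thebibliography}
\end{document}
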